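\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\Lambda}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\MU}{\operatorname{Mod\text{-}Uni}(\bS)}
\newcommand{\GU}{\mathcal G\text{-}\operatorname{Uni}(\bS)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\chr}{char}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propD}{Proposition D}
\newtheorem*{propE}{Proposition E}
\newtheorem{lemma}{Lemma}

\title[Geometric quotients of uniserial varieties]{Geometric quotients of uniserial varieties and the period of the composition sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

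\begin{document}

\begin{abstract}
Let $\la$ be a finite dimensional algebra over an algebraically closed field $K$, and let $\MU$ be the variety of uniserial modules with consecutive composition factors $\bS=(S(0),\dots,S(l))$. If $\MU$ has a geometric quotient by the general linear group, then the dimension of the endomorphism ring is locally constant. We determine all sequences for which the converse holds over every algebra. If $\pi$ is the period of $\bS$, read as a word, they are the sequences with $l\le 2\pi$ and, when $\chr K\neq2$, the sequences of four equal terms. A quotient exists over every algebra precisely when $l\le\pi$. For algebras with homogeneous relations, the converse holds for all $\bS$. In each positive case the quotient is quasiprojective, and the Grassmannian uniserial variety of Bongartz and Huisgen-Zimmermann is a Zariski locally trivial bundle of affine spaces over it.
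\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite dimensional algebra $\la$ over an algebraically closed field $K$ and a sequence $\bS=(S(0),\dots,S(l))$ of simple $\la$-modules, and put $d=l+1$. The uniserial modules with consecutive composition factors $\bS$ form a subvariety $\MU$ of the variety of $d$-dimensional modules. Its $\GL_d$-orbits are the isomorphism classes. We ask when these classes form a variety themselves, that is, when $\MU$ has a geometric quotient.

Bongartz and Huisgen-Zimmermann \cite[Theorem A]{BH} showed this problem to be equivalent to the quotient problem for a unipotent group acting on a smaller variety $\GU$ inside a Grassmannian. They proved that the orbit belonging to a module $U$ is a closed copy of $\bA^{\mu-\delta(U)}$, where $\mu$ is the multiplicity of $S(0)$ in $\bS$ and $\delta(U)=\dim\End_\la(U)$. They obtained existence of the quotient when the unipotent action is trivial, that is, when $\delta=\mu$ throughout.

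Local constancy of $\delta$ is necessary for a quotient. Huisgen-Zimmermann \cite{H} conjectured it to be sufficient, in the wider setting of modules with simple top and fixed radical layering. We find the exact range of sequences $\bS$ for which this is so. The answer depends on the period $\pi$ of $\bS$, the least positive integer such that $S(i)\cong S(i+\pi)$ whenever both terms are defined. If $l\le\pi$, the quotient always exists. If $\pi<l\le2\pi$, it may fail to exist, and local constancy of $\delta$ decides the matter. For every pattern of composition factors with $l>2\pi$, with one exception, we construct an algebra for which $\delta$ is constant and yet no quotient exists. The exception is the pattern of four equal factors, where the conjectured criterion holds if and only if $\chr K\ne2$. In particular, the criterion is valid whenever $\mu\le 2$, and for all but an exponentially small fraction of the sequences of given length in two or more simples. It is also valid for every $\bS$ if $\la$ has homogeneous relations. In all the positive cases, the affine spaces found in \cite{BH} fit together to a locally trivial bundle over a quasiprojective quotient. These statements make up Theorem A in Section 2.

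Our quotients come from normal forms, built step by step along a filtration of a unipotent group. This technique goes back at least to Greuel and Pfister \cite{GP}. Dan-Cohen \cite{DC} used triangular forms and the map $\rho$ of Section 1, which he calls the constellation, to obtain quasiprojective moduli for certain nondegenerate uniserial representations of unipotent groups in characteristic zero. The closest general results are the $\widehat U$-theorem of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK} and its characteristic-free form due to Modin \cite{M}. They concern varieties contracted by a grading, and their hypotheses on stabilizers include the limit points. The case of homogeneous relations and the case $l\le\pi$ are of this kind. In general, however, the limit $\gr U$ of a uniserial module need not be a $\la$-module, and it may have more endomorphisms than $U$. The point of Theorem C is that surplus endomorphisms of degree at least $l/2$ do no harm.

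Section 3 treats the exceptional pattern, and Section 4 shows that the bounds are sharp. The examples there are modeled on the free additive group actions of Winkelmann \cite{W} and of Deveney and Finston \cite{DF}. The main work is to realize such behavior for a prescribed pattern while keeping $\delta$ constant on the whole of $\MU$.

\section*{1. Notation and preliminaries}

The characteristic of $K$ is arbitrary. We write $\la=K\Gamma/I$ with $I$ admissible, and $J$ for the radical. Modules are left modules and paths are composed from right to left. Let $e(j)$ be the vertex of $S(j)$, and $e=e(0)$. The case $l=0$ being trivial, we assume $l\ge1$, and we put
\[ m=\lceil l/2\rceil . \]
As in \cite{BH}, $\GU$ is the variety of those submodules $C\subseteq\la e$ for which $\la e/C$ is uniserial with sequence $\bS$. A \emph{mast} of such a uniserial module is a path of length $l$ which does not annihilate it.

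To compare different algebras, we say that $\bS$ has \emph{pattern} $w=w_0\cdots w_l$ if $S(i)\cong S(j)$ exactly when $w_i=w_j$. An integer $k\ge1$ is \emph{a period} of $w$, or of $\bS$, if $w_i=w_{i+k}$ for $0\le i\le l-k$. The least period is denoted by $\pi$, so that $\pi\le l+1$.

\subsection*{Quotients}
All varieties are reduced. A \emph{stable subvariety} $Z\subseteq\MU$ is a locally closed union of $\GL_d$-orbits. A \emph{geometric quotient} of $Z$ is an open surjective morphism $\psi:Z\to Y$ whose fibres are the orbits and which identifies $\mathcal O_Y$ with the sheaf of invariant functions. If one exists, then $\delta$ is locally constant on $Z$. Indeed, $\delta$ is upper semicontinuous, and so is the fibre dimension $d^2-\delta$ of $\psi$.

Suppose that a morphism $\psi:Z\to Y$ has the orbits as fibres and has a section near each point of $Y$. Then it is a geometric quotient: for a local section $s$, the image of an open set $\Omega$ meets the domain of $s$ in $s^{-1}(\GL_d\cdot\,\Omega)$, and an invariant function $g$ equals $g\circ s\circ\psi$. If in addition $Y$ is quasiprojective, we call $\psi$ a \emph{split quotient}.

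\subsection*{Depths of endomorphisms}
For a uniserial module $U$ with sequence $\bS$, let $D(U)$ be the set of $k\in\{0,\dots,l\}$ such that some endomorphism has image $J^kU$. Equivalently, $U/J^{d-k}U\cong J^kU$. We use the same notation for the uniserial $K\Gamma$-module $\gr U=\bigoplus J^jU/J^{j+1}U$. Since $\Hom(U,J^kU)/\Hom(U,J^{k+1}U)$ embeds in $\Hom(U,S(k))$, we have
\[ \dim\Hom(U,J^kU)=|D(U)\cap[k,l]|,\qquad \delta(U)=|D(U)|. \]
The set $D(U)$ contains $0$ and is closed under sums not exceeding $l$. It contains $l$ exactly when $S(0)\cong S(l)$. Moreover,
\begin{equation}\label{periods}
D(U)\subseteq D(\gr U)\subseteq\{0\}\cup\{\text{periods of }\bS\}.
\end{equation}

\subsection*{Triangular forms}
Let $b_0,\dots,b_l$ be the standard basis of $K^d$, let $E_{ij}$ be the matrix unit sending $b_j$ to $b_i$, and let $N=\sum_jE_{j+1,j}$. We let a vertex $v$ act by $\sum_{e(j)=v}E_{jj}$. For $k\ge0$, let $\fn_k$ be the span of the $E_{j+k,j}$ with $e(j+k)=e(j)$. Put $\fn_{\ge k}=\bigoplus_{i\ge k}\fn_i$, and $H_k=1+\fn_{\ge k}$ for $k\ge1$. Let $V_k$ be the space of tuples $(x_\alpha)$, indexed by the arrows, where $x_\alpha$ is a linear combination of those $E_{j+k+1,j}$ for which $\alpha$ leads from $e(j)$ to $e(j+k+1)$. Then
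\[ \fn_iV_k+V_k\fn_i\subseteq V_{i+k},\qquad V_k=0\ \text{ for }k\ge l. \]
A point $x=x_0+\dots+x_{l-1}$ of $V=\bigoplus V_k$ defines a $K\Gamma$-module $U_x$.

Let $Z$ be a stable subvariety, and $p=\alpha_l\cdots\alpha_1$ a path through $e(0),\dots,e(l)$. The modules with mast $p$ form a stable open subset $Z_p$, and these subsets cover $Z$. Let $X_p$ consist of the $x\in V\cap Z$ for which the $(j,j-1)$-entry of $x_{\alpha_j}$ is $1$ for all $j$. For $x\in X_p$ we have $J^jU_x=\langle b_j,\dots,b_l\rangle$ and $\gr U_x=U_{x_0}$. A homomorphism between two such modules lies in $\fn_{\ge0}$ and has constant diagonal. So two points of $X_p$ give isomorphic modules exactly when they are $H_1$-conjugate.

\begin{lemma}\label{triangular}
Every point of $Z_p$ has an open neighborhood with a morphism to $X_p$ that preserves isomorphism classes. Consequently, an open union of isomorphism classes in $X_p$ is the trace of a stable open subset of $Z_p$, and a morphism on the former which is constant on isomorphism classes extends to an invariant morphism on the latter.
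\end{lemma}

\begin{proof}
Fix $v\in K^d$. On the open set where $pv\ne0$, express the module in the basis $ev,\alpha_1v,\alpha_2\alpha_1v,\dots,pv$. The consequences follow by composing with these morphisms.
\end{proof}

The arrows from $e(j-1)$ to $e(j)$ induce maps between two one-dimensional radical layers of $U$, not all zero. They thus determine a point of a projective space. Taking $j=1,\dots,l$, we obtain an invariant map $\rho:Z\to\bP$ to a product of $l$ projective spaces. We have $Z_p=\rho^{-1}(\bP_p)$ for a standard affine chart $\bP_p$. On $X_p$, the affine coordinates of $\rho(x)$ are the entries of $x_0$, and we identify $\rho(x)$ with $x_0$. By Lemma \ref{triangular}, $\rho$ is a morphism.

A \emph{normal form} on a stable subvariety is a morphism from it to itself which is constant on orbits and sends each point into its own orbit.

\begin{lemma}\label{glue}
Suppose that $\rho(Z)$ is covered by affine open sets $O\subseteq\bP$ with the following property. For each $z\in\rho^{-1}(O)$, there is an invariant regular function $\Delta$ on $\rho^{-1}(O)$ such that $\Delta(z)\ne0$ and $\{\Delta\ne0\}$ has a normal form. Then $Z$ has a split quotient.
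\end{lemma}

\begin{proof}
The fixed points of a normal form $r$ on $\{\Delta\neq0\}$ form a closed subvariety $\Sigma$ of that set, so $\Sigma$ is quasi-affine. The morphism $r:\{\Delta\ne0\}\to\Sigma$ has the orbits as fibres and the inclusion as a section. These geometric quotients glue to a morphism $Z\to Y$ onto a prevariety, with local sections, and $\rho$ factors through $Y$. The preimage of $O$ in $Y$ is covered by quasi-affine nonvanishing loci of global functions, and is therefore quasi-affine. So $Y$ has a quasi-affine morphism to an open subset of $\bP$. Hence $Y$ is quasiprojective; see \cite[\S5.1]{EGA} for these two facts.
\end{proof}

\section*{2. Existence of quotients and bundle structure}

We say that \emph{the constancy criterion holds} for $(\la,\bS)$ if local constancy of $\delta$ on $\MU$ is equivalent to the existence of a geometric quotient of $\MU$.

\begin{thmA}
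Let $w=w_0\cdots w_l$ be a word with least period $\pi$.
\begin{enumerate}
\item The variety $\MU$ has a geometric quotient for every algebra $\la$ and every sequence $\bS$ of pattern $w$ if and only if $l\le\pi$.
\item The constancy criterion holds for every $\la$ and every $\bS$ of pattern $w$ if and only if
\[ l\le2\pi,\qquad\text{or}\qquad (l,\pi)=(3,1)\ \text{ and }\ \chr K\ne2. \]
For each other word there are $\la$ and $\bS$ of that pattern such that $\delta$ is constant on $\MU$, but no morphism from $\MU$ to a prevariety has the orbits as its fibres.
\item If $I$ is homogeneous with respect to path length, the constancy criterion holds for every $\bS$.
\item Suppose that $\delta$ is locally constant on $\MU$, and that the pattern of $\bS$ satisfies the condition in \textup{(2)} or $I$ is homogeneous. Then the quotient $Y$ is quasiprojective, and $\GU\to Y$ is a Zariski locally trivial bundle with fibre $\bA^{\mu-\delta}$ over each connected component.
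\end{enumerate}
\end{thmA}

If $l>2\pi$, then $S(0)\cong S(\pi)\cong S(2\pi)$, and every term of $\bS$ is repeated. Moreover, a word is determined by its length and its first $\pi$ letters. This gives the following consequence.

\begin{corB}
The constancy criterion holds if $\mu\le2$, and also if some simple module occurs exactly once in $\bS$. If $\la$ has $n\ge2$ simple modules, it fails for fewer than $n^{d/2}$ of the $n^d$ sequences with $d$ terms. \qed
\end{corB}

Apart from the exceptional pattern, the existence statements come from the next theorem. It applies to arbitrary stable subvarieties.

\begin{thmC}
Let $Z\subseteq\MU$ be a stable subvariety on which $\delta$ is locally constant. Suppose that, for all $U$ in $Z$,
\[ k\in D(\gr U)\ \text{ and }\ k<l/2\quad\Longrightarrow\quad k\in D(U). \tag{$*$} \]
Then $D(U)\cap[0,m-1]$ is locally constant on $Z$, and $Z$ has a split quotient.
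\end{thmC}

\begin{proof}
For $x\in X_p$, let $\gamma_k(x)$ be the nullity of the map $\fn_k\to V_k$, $n\mapsto[n,x_0]$. It is $1$ if $k\in D(\gr U_x)$ and $0$ otherwise. Let $\delta_m(x)=\dim\Hom(U_x,J^mU_x)$, which is the nullity of $n\mapsto[n,x]$ on $\fn_{\ge m}$. By Lemma \ref{triangular}, these define upper semicontinuous functions on $Z$. Condition $(*)$ says that
\[ \gamma_0+\dots+\gamma_{m-1}+\delta_m=\delta . \]
As the sum is locally constant, so is each summand. This proves the first assertion. Splitting $Z$ into open and closed parts, we may assume that all summands are constant.

\emph{Step 1: the components of degree less than $m$.} Fix a point of $X_p$. For $0<k<m$, choose a complement $C_k\subseteq\fn_k$ to the kernel and a complement $W_k\subseteq V_k$ to the image of $n\mapsto[n,x_0]$ at this point. Let $O\subseteq\bP_p$ be the principal open set on which all the maps
\[ C_k\oplus W_k\to V_k,\qquad (n,v)\mapsto[n,x_0]+v, \]
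are bijective. Such sets cover $\rho(Z)$. Put $X_O=X_p\cap\rho^{-1}(O)$. Since $\gamma_k$ is constant,
\begin{equation}\label{split}
V_k=[\fn_k,x_0]\oplus W_k\qquad(x\in X_O,\ 0<k<m).
\end{equation}
Conjugation by an element of $1+n+\fn_{\ge k+1}$, with $n\in\fn_k$, fixes $x_0,\dots,x_{k-1}$ and adds $[n,x_0]$ to $x_k$. For $k=1,\dots,m-1$ in turn, conjugate by the unique element of $1+C_k$ which moves $x_k$ into $W_k$. This defines a morphism, preserving isomorphism classes,
\[ r:X_O\to X'=\{x\in X_O\mid x_k\in W_k\text{ for }0<k<m\}. \]

We claim that isomorphic points $x,x'\in X'$ are $H_m$-conjugate. Suppose that $x'=hxh^{-1}$ with $h\in1+n+\fn_{\ge k+1}$, where $n\in\fn_k$ and $0<k<m$. Then $[n,x_0]=x'_k-x_k\in W_k$, so $[n,x_0]=0$ by \eqref{split}. By $(*)$ and $\gamma_k\le1$, there is an endomorphism $\varphi\in n+\fn_{\ge k+1}$ of $U_x$. We may replace $h$ by $h(1+\varphi)^{-1}\in H_{k+1}$, and the claim follows by induction.

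\emph{Step 2: the remaining components.} Write $x=x_{<m}+x_{\ge m}$. Since $2m\ge l$, for $n\in\fn_{\ge m}$ we have
\[ (1+n)x(1+n)^{-1}=x+[n,x](1+n)^{-1}=x+[n,x_{<m}]. \]
So the isomorphism class of $x$ in $X'$ is the translate of $x$ by the image of
\[ L_x:\fn_{\ge m}\to V_{\ge m},\qquad n\mapsto[n,x_{<m}]=[n,x]. \]
This linear map has constant nullity $\delta_m$, and it depends only on the isomorphism class of $x\in X'$.

Given any point of $X'$, choose complements $C$ and $W$ to the kernel and the image of $L_x$ at that point. Let $\Delta(x)$ be the determinant, in fixed bases, of the map $C\oplus W\to V_{\ge m}$, $(n,v)\mapsto L_x(n)+v$. Wherever $\Delta(x)\ne0$, we have $V_{\ge m}=\operatorname{Im}L_x\oplus W$. The class of $x$ then contains exactly one point $x'\in X'$ with $x'_{\ge m}\in W$, and $x'$ depends morphically on $x$. By Lemma \ref{triangular}, $\Delta\circ r$ extends to an invariant function on $\rho^{-1}(O)$, and $x\mapsto r(x)'$ extends to a normal form on its nonvanishing locus. Now apply Lemma \ref{glue}.
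\end{proof}

Next we assemble the orbits in $\GU$ into a bundle. The device of viewing $eU$ as a cyclic module over a single element of $eJe$ is taken from \cite[Section 4]{BH}. We use repeatedly that a map of vector bundles of constant rank over a variety has a subbundle as its kernel.

\begin{propD}
Let $Z\to Y$ be a split quotient of a stable subvariety on which $\delta$ and $D_0=D(U)\cap[0,m-1]$ are constant. Let $\mathcal G\subseteq\GU$ consist of the points representing modules in $Z$. Then the natural map $\psi:\mathcal G\to Y$ is a Zariski locally trivial bundle with fibre $\bA^{\mu-\delta}$.
\end{propD}

\begin{proof}
Local trivializations of the family $\la e/C$ give morphisms from open subsets of $\GU$ to $\MU$. Hence $\mathcal G$ is locally closed and $\psi$ is a morphism. We shrink $Y$ around a given point whenever convenient. Choose a section $y\mapsto U_y$ with values in some $X_p$.

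Let $0=k_0<\dots<k_{\mu-1}$ be the indices $j$ with $e(j)=e$. The segments of $p$ between consecutive indices $k_i$ are cycles at $e$. A general linear combination $f$ of them acts on $eU_y=\langle b_{k_0},\dots,b_{k_{\mu-1}}\rangle$ by a strictly lower triangular matrix with nonzero subdiagonal entries. This holds at the given point and so, after shrinking, for all $y$. Identify $A=K[t]/(t^\mu)$ with $eU_y$ by $a\mapsto a(f)b_0$. Then $t^iA=eJ^{k_i}U_y$. An endomorphism $\varphi$ of $U_y$ acts on $A$ as multiplication by $\varphi(b_0)$, so $\End(U_y)$ becomes a subalgebra $A_y\subseteq A$. Taking annihilators in $\la e$ gives a surjection $1+tA\to\psi^{-1}(y)$. Its fibres are the cosets of the group $G_y=A_y\cap(1+tA)$.

Write $\fa=t^sA=eJ^mU_y$ and $F_y=A_y\cap\fa$. By hypothesis, the spaces $A_y\cap t^iA$ form a subbundle of $Y\times A$ for each $i\le s$. So we may choose a common complement $W$ to all $F_y$ in $\fa$. For each $i$ with $0<k_i\in D_0$, we may also choose a section $\varphi_i(y)\in A_y$ with lowest term $t^i$. Since $2m\ge l$,
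\[ F_y\fa\subseteq eJ^lU_y\subseteq F_y . \]
It follows that
\begin{equation}\label{coset}
(1+n)(1+F_y)=1+n+F_y\qquad(n\in\fa).
\end{equation}
Let $T$ be the affine space of elements $1+\sum c_it^i$, where $0<i<s$ and $k_i\notin D_0$.

We claim that each coset $aG_y$ contains exactly one element $\tau(1+v)$ with $(\tau,v)\in T\times W$, and that $(\tau,v)$ depends morphically on $(y,a)$. Multiply $a$ by suitable factors $1+c\varphi_i(y)$, in order of increasing $i$, to remove the terms $t^i$ with $0<k_i\in D_0$. The result is $\tau(1+n)$, where $\tau\in T$ is its part of degree less than $s$ and $n\in\fa$. By \eqref{coset}, we may replace $n$ by its projection to $W$ along $F_y$. All these steps are morphic.

For uniqueness, let $\tau(1+v)g=\tau'(1+v')$ with $g\in G_y$. If the lowest term of $g-1$ had degree $i<s$, then $k_i\in D_0$, and the coefficients of $t^i$ on the two sides would differ. So $g\in1+F_y$. Then $\tau=\tau'$, and $v=v'$ by \eqref{coset}.

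Sending $(y,\tau,v)$ to the annihilator of $\tau(1+v)\in U_y$ is therefore a bijective morphism $Y\times T\times W\to\mathcal G$, and $\dim(T\times W)=\mu-\delta$. It remains to see that the inverse is a morphism. The spaces $\Hom(\la e/C,U_{\psi(C)})$ have constant dimension and so form a vector bundle on $\mathcal G$. Near any point it has a section consisting of isomorphisms. After scaling, this section sends $e+C$ to an element $a(C)\in1+tA$ which depends morphically on $C$ and has annihilator $C$. Applying the claim to $a(C)$ gives the inverse.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $l\le2\pi$, then $(*)$ holds by \eqref{periods}, and Theorem C gives the constancy criterion. If $l\le\pi$, then $D(U)$ is $\{0,l\}$ or $\{0\}$, according as $w_0=w_l$ or not. So $\delta$ is constant and the quotient exists. The case $(l,\pi)=(3,1)$ with $\chr K\neq2$ is Proposition E in Section 3.

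Let $I$ be homogeneous and $\delta$ locally constant on $Z=\MU$. For $x\in X_p$ and $t\in K$, put $x(t)=\sum t^kx_k$. Consider a homogeneous relation of length $s$. The $(s+k)$-th subdiagonal of its value at $x(t)$ is $t^k$ times that of its value at $x$. Hence $x(t)\in\MU$ for all $t$, and $\delta(U_x)=\delta(U_{x_0})$ by connectedness. Thus $D(U_x)=D(\gr U_x)$, and Theorem C gives (3).

In all these cases the quotient is split and $D(U)\cap[0,m-1]$ is locally constant. So (4) follows from Proposition D.

The negative statements are proved in Section 4. Example 1 covers $l>\pi$ and completes (1). Example 2 covers $l>2\pi$ for $\pi\ge2$, with $k=\pi$, and also $l\ge5$ for $\pi=1$, with $k=2$. The cases left are $\pi=1$ with $l=4$, and $\pi=1$ with $l=3$ in characteristic $2$. They are covered by Example 3.
\end{proof}

\noindent\textbf{Remarks.}

\textbf{1.} If $\delta=\mu$ throughout, then $D(U)$ contains every $k$ with $e(k)=e$, so $(*)$ holds. Theorem C and Proposition D then give $\GU\cong Y$, which is the existence statement of \cite[Theorem A]{BH}.

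\textbf{2.} If $l\le2\pi$, Theorem C applies to each level set of $\delta$, with no hypothesis on $\la$. So $\MU$ is a disjoint union of at most $\mu$ stable subvarieties with quasiprojective quotients. Every connected stable subvariety having a geometric quotient lies in one of them.

\section*{3. Four equal composition factors}

Here $(*)$ may fail. We use instead that, once $x_0$ is fixed, the relations of $\la$ impose only linear equations.

\begin{propE}
Let $\chr K\ne2$ and $\bS=(S,S,S,S)$. If $\delta$ is locally constant on $\MU$, then so is $D(U)$, and $\MU$ has a split quotient.
\end{propE}

\begin{proof}
Factoring out the other vertices, we may assume that $\Gamma$ has only one. The set $D(U)$ is $\{0,3\}$, $\{0,2,3\}$ or $\{0,1,2,3\}$, so it is determined by $\delta$. Where $\delta=4$, condition $(*)$ is clear. Modules of length two are isomorphic to their associated graded modules, so $2\in D(U)$ if and only if $2\in D(\gr U)$. Where $\delta=2$, we therefore have $1\notin D(\gr U)$, and $(*)$ holds again. It remains to treat the open and closed part $Z$ on which $\delta=3$.

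Let $L$ be the dual of the span of the loops, so that $\bP=\bP(L)^3$. We view a point of $V$ as a matrix with entries in $L$:
\[ x=\begin{pmatrix}0&0&0&0\\ a_1&0&0&0\\ u_1&a_2&0&0\\ z&u_2&a_3&0\end{pmatrix}. \]
For a nonzero linear combination $\alpha$ of loops, let $O\subseteq\bP$ be the affine open set where all $a_j(\alpha)\ne0$. These sets cover $\bP$, and we check the hypothesis of Lemma \ref{glue} for each of them. After a linear change of arrows, $\alpha$ is a loop and $O=\bP_p$ with $p=\alpha^3$. The morphisms of Lemma \ref{triangular} take values in $X'=\{x\in X_p\mid x_\alpha=N\}$, so we may work on $X'$. There $a_j(\alpha)=1$, and $u_1,u_2,z$ lie in $L_0=\{u\in L\mid u(\alpha)=0\}$.

Homomorphisms between points of $X'$ are polynomials in $N$. Since $D(U_x)=\{0,2,3\}$, the matrices $N^2$ and $N^3$ commute with $x$; in particular $a_3=a_1$. The isomorphism classes in $X'$ are thus the orbits of the additive group, with $c\in K$ acting as conjugation by $1+cN$. Put $b=a_1-a_2$ and $s=u_1-u_2$. The action fixes the $a_j$ and is given by
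\[ u_1\mapsto u_1+cb,\qquad u_2\mapsto u_2-cb,\qquad z\mapsto z+cs+c^2b. \]
Given $x^*\in X'$, it suffices to find regular functions $h,\Delta$ on $X'$ with
\[ h(c\cdot x)=h(x)+c\Delta(x),\qquad\Delta(x^*)\ne0. \]
Indeed, $\Delta$ is then invariant, and $x\mapsto(-h(x)/\Delta(x))\cdot x$ yields a normal form. If $b\neq0$ at $x^*$, a suitable coordinate of $u_1$ serves as $h$.

So let $a_1=a_2=a_3=a$ at $x^*$. The parts of lengths two and three of an element of $I$ are a bilinear form $Q$ and a trilinear form $C$ on $L$. The element vanishes at $x$ exactly when
\begin{equation}\label{rel}
\begin{gathered}
Q(a_2,a_1)=Q(a_3,a_2)=0,\\
Q(u_2,a_1)+Q(a_3,u_1)+C(a_3,a_2,a_1)=0 .
\end{gathered}
\end{equation}
Keep all $a_j$ equal to $a$. The solutions $(u_1,u_2,z)\in L_0^3$ of these equations, for all elements of $I$, form an affine space through $x^*$ inside $\MU$. It is connected, so $\delta=3$ on it. It therefore contains no point with $u_1=u_2$, for $N$ would be an endomorphism there. Thus the linear system
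\[ Q(u,a)+Q(a,u)+C(a,a,a)=0, \]
with one equation for each element of $I$, has no solution $u\in L_0$. Hence some element of $I$ satisfies
\[ Q(u,a)+Q(a,u)=0\ \text{ for all }u\in L_0,\qquad C(a,a,a)=-1. \]
For this element, \eqref{rel} gives $Q(a,s)=1$ and $Q(s,a)=-1$ at $x^*$. Define, on all of $X'$,
\[ h=Q(a_1,z)-Q(z,a_1),\qquad\Delta=Q(a_1,s)-Q(s,a_1). \]
The coefficient of $c^2$ in $h(c\cdot x)$ is $Q(a_2,a_1)-Q(a_1,a_2)$. It vanishes by \eqref{rel}, because $a_3=a_1$. Finally, $\Delta(x^*)=2\ne0$.
\end{proof}

\section*{4. Sharpness of Theorem A}

Our algebras are generated by families of matrices. Fix a word $w=w_0\cdots w_l$, and put $e_v=\sum_{w_j=v}E_{jj}$ for each of its letters $v$. Let $R$ be the coordinate ring of an affine variety $T$. Let $\mathcal M$ be a finite set of strictly lower triangular $d\times d$ matrices over $R$, with $N\in\mathcal M$. We denote by $\la(\mathcal M)$ the $K$-subalgebra of $M_d(R)$ generated by $\mathcal M$ and the $e_v$.

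The products of between $1$ and $l$ factors $e_vMe_{v'}$, with $M\in\mathcal M$, span a nilpotent ideal $J$ complementary to $\bigoplus Ke_v$. So $\la(\mathcal M)$ is a basic finite dimensional algebra with radical $J$, and its simple modules $S_v$ are indexed by the letters. Let $\bS=(S_{w_0},\dots,S_{w_l})$. Evaluation at $t\in T$ makes $K^d$ a module $U_t$, which is uniserial with sequence $\bS$ because $N\in\mathcal M$. The assignment $t\mapsto U_t$ is a morphism $T\to\MU$.

\subsection*{Example 1}
Let $l>\pi$, $R=K[t]$ and $\mathcal M=\{N,tE_{10}\}$. Then $\End(U_t)\subseteq\End(U_0)$, and $N^\pi\in\End(U_0)$. But $N^\pi E_{10}\ne0=E_{10}N^\pi$, so the inclusion is proper for $t\ne0$. Thus $\delta$ is not locally constant, and $\MU$ has no geometric quotient. \qed

\medskip
In the other examples we must control all uniserial modules with sequence $\bS$, including those outside the given family. We have $J^l=\Phi N^l$, where $\Phi\subseteq R$ is spanned by finitely many products of subdiagonal entries of members of $\mathcal M$. Let $\la^+(\mathcal M)$ be the algebra obtained by adding to $\mathcal M$ the matrices $fN^2$, for $f$ in a basis of $\Phi$. We say that an element of the radical is \emph{nonzero at layer $j$} of a uniserial module $U$ if it does not map $J^jU$ into $J^{j+2}U$.

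\begin{lemma}\label{regular}
Let $U$ be any uniserial $\la^+(\mathcal M)$-module of length $d$. If $l\ge4$, then $N$ is nonzero at all layers $0,\dots,l-1$. If $l=3$, it is nonzero at layers $0$ and $2$.
\end{lemma}

\begin{proof}
The new generators have zero subdiagonal. So $J^l$ is unchanged, and $J^{l-1-j}FJ^j=0$ for $F=fN^2$ with $f\in\Phi$ and $0\le j<l$. The elements of $U$ killed by $J^{l-1-j}$ form $J^{j+2}U$, whence $FJ^jU\subseteq J^{j+2}U$. Since $J^lU\ne0$, we can choose $f$ such that $fN^l=FN^{l-2}=N^{l-2}F$ does not annihilate $U$. The first factorization shows that $N$ is nonzero at layers $0,\dots,l-3$. The second shows the same for layers $2,\dots,l-1$.
\end{proof}

When $N$ is nonzero at all layers $0,\dots,l-1$, it acts on $U$ as a single Jordan block. Every linear operator on $U$ commuting with $N$ is then a polynomial in $N$.

\subsection*{Example 2}
Let $k\ge2$ be a period of $w$, and let $l\ge2k+1$. Take $R=K[\eps,\eta,u,y,z]$. Let $\mathcal M$ consist of $N$, $B=\eps N$, $\alpha=\sum_{k\mid j}E_{j+1,j}$, and
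\begin{align*}
M_1&=\eta E_{l-k,1}+uE_{l,1},\\
M_2&=\eta E_{l-1,k}-uE_{l-1,0},\\
M_3&=\eps^2E_{l-k,0}+zE_{l,0},\\
M_4&=\eps\eta E_{l-k,k}+\eps uE_{l,k}-(1+\eps u)E_{l-k,0}-yE_{l,0}.
\end{align*}
These matrices are strictly lower triangular because $l-k>k$. Put $\la=\la^+(\mathcal M)$ and $\nu=N^k$. The element $\nu$ commutes with all generators other than the $M_i$, and $\nu^2M_i=M_i\nu^2=0$. So $\nu^j$ is central in $\la$ for $j\ge2$. Direct multiplication gives
\begin{equation}\label{ex2}
\begin{gathered}
{[\nu,M_3]}=B^2N^{l-2},\qquad [M_4,\nu]=M_1B-BM_2+N^l,\\
M_1N^2=N^2M_2=0.
\end{gathered}
\end{equation}

\emph{The function $\delta$ is constant.} Let $U$ be any uniserial $\la$-module with sequence $\bS$, and regard elements of $\la$ as operators on $U$. By Lemma \ref{regular}, $N$ is a single Jordan block. So all endomorphisms are polynomials in $N$, and so is the nilpotent operator $B$.

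First, $\nu$ does not commute with both $M_3$ and $M_4$ on $U$. Otherwise $B^2N^{l-2}=0$ by \eqref{ex2}, so that $B\in N^2K[N]$. Then $M_1B=BM_2=0$, and \eqref{ex2} gives $N^l=0$, which is false.

Second, suppose that a polynomial $\varphi$ in $N$ with lowest term $N^s$, $s<l$, commutes with $\alpha$. Multiplying $\alpha\varphi=\varphi\alpha$ on the left by $N^{l-1-s}$, we get
\[ N^{l-1-s}\alpha N^s=N^{l-1}\alpha=N^l\ne0. \]
The left side is zero in $\la$ unless $k\mid s$. Hence $k\mid s$.

Now suppose that $k\in D(U)$. After subtracting multiples of the central elements $\nu^j$, $j\ge2$, we obtain an endomorphism $\nu+\varphi$ such that no exponent occurring in $\varphi\in K[N]$ is divisible by $k$. As $\varphi$ commutes with $\alpha$, it is a multiple of $N^l$. It therefore commutes with $J$, and so does $\nu$. This contradicts the first observation. Consequently $D(U)$ consists of the numbers $0,2k,3k,\dots$ up to $l$, together with $l$ if $w_0=w_l$. It does not depend on $U$.

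\emph{There is no quotient.} Conjugation by $1+c\nu$ changes the parameters of our family according to the following action of the additive group on $T=\bA^5$, which fixes $\eps$ and $\eta$:
\[ u\mapsto u+c\eta,\qquad y\mapsto y+c(1+2\eps u)+c^2\eps\eta,\qquad z\mapsto z+c\eps^2. \]
The added generators $fN^2$ are unaffected, because $\Phi\subseteq K[\eps,\eta]$. The polynomials
\[ I_1=u+\eps u^2-\eta y,\qquad I_2=\eps^2u-\eta z,\qquad I_3=\eps^3y-\eps z-2\eps^2uz+\eta z^2 \]
are invariant and satisfy
\begin{equation}\label{syz}
\eta I_3=I_2^2+\eps I_2-\eps^3I_1 .
\end{equation}
We show, by the method of \cite{E}, that $R_0=K[\eps,\eta,I_1,I_2,I_3]$ is the whole ring of invariants. Since $R[\eta^{-1}]=K[\eps,\eta^{\pm1},I_1,I_2][u]$, every invariant lies in $R_0[\eta^{-1}]$. So it suffices to prove $R_0\cap\eta R=\eta R_0$.

Consider the homomorphism $K[T_0,T_1,T_2,T_3]\to R/\eta R$ sending the variables to $\eps,I_1,I_2,I_3$. The images of $\eps,I_2,I_3$ are algebraically independent, so the kernel is a prime ideal of height at most one. It contains the irreducible polynomial $T_2^2+T_0T_2-T_0^3T_1$ and is therefore generated by it. By \eqref{syz}, the value of this polynomial in $R$ lies in $\eta R_0$. This proves the required equality.

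Hence every invariant polynomial is constant on the $z$-axis. If an invariant rational function is written in lowest terms, its numerator and denominator are invariant, because the additive group has no nontrivial characters. So an invariant rational function which is regular at the origin is also constant on the $z$-axis.

Let $\psi$ be a morphism from $\MU$ to a prevariety which is constant on orbits. Pull back to $T$ the coordinate functions of an affine neighborhood of $\psi(U_0)$. By the above, $\psi(U_t)=\psi(U_0)$ for all $t$ in a neighborhood of the origin in the $z$-axis. But along this axis $M_3$ acts as $zN^l$, so the modules $U_t$ are pairwise nonisomorphic. Thus $\psi$ does not separate orbits. \qed

\subsection*{Example 3}
Let all letters of $w$ be equal, and let $l\in\{3,4\}$. Take $R=K[\eps,u,(1-2u)^{-1}]$ and $h=u(1-u)$, so that $1-4h=(1-2u)^2$ is a unit. Let $\mathcal M$ consist of $N$, $B=\eps N$, $C=hN$, $C'=(1-4h)^{-1}N$, and
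\[ M=(\eps^2+uN)E_{10}+E_{l,l-1}\bigl(\eps^2+(1-u)N\bigr). \]
Put $\la=\la^+(\mathcal M)$. Then $NMN=0$, and $N^{l-1}$ and $N^l$ are central in $\la$. Each generator other than $M$ is a polynomial in $N$ whose coefficients are fixed by $u\mapsto1-u$.

\emph{There is no quotient.} For $\eps\ne0$, put $g=(\eps^2+(1-u)N)(\eps^2+uN)^{-1}$. Since $E_{10}g^{-1}=E_{10}$ and $gE_{l,l-1}=E_{l,l-1}$, conjugation by $g$ shows that $U_{\eps,u}\cong U_{\eps,1-u}$. On the other hand, $N^{l-2}M$ acts on $U_{0,u}$ as $uN^l$. So $U_{0,u}\not\cong U_{0,1-u}$.

Let $\psi$ be a morphism from $\MU$ to a prevariety which is constant on orbits. Choose an affine open set $Y_0$ containing some $\psi(U_{0,u})$. The pairs $(\eps,u)$ for which both $\psi(U_{\eps,u})$ and $\psi(U_{\eps,1-u})$ lie in $Y_0$ form an open subset of $T$ which meets the line $\eps=0$. The two morphisms from this set to $Y_0$ agree for $\eps\ne0$, hence everywhere. So $\psi$ does not separate orbits.

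\emph{The function $\delta$ is constant if $l=4$.} The following relations hold in $\la$:
\begin{gather*}
N^3M=B^2N^2,\qquad N^2M+MN^2=B^2N+N^4,\\
M^2=N^3C,\qquad C'(N-4C)=N^2 .
\end{gather*}
Let $U$ be any uniserial module of length $5$. By Lemma \ref{regular}, $N$ is a single Jordan block on $U$. Suppose that $D(U)$ contains $1$ or $2$. Then it contains $2$, and since $N^3$ and $N^4$ are central, $N^2$ is an endomorphism. On $U$ we get $B^2N^2=NMN^2=0$. Hence $B\in N^2K[N]$, so that $B^2N=0$ and $2N^2M=N^4$.

The operator $M'=2M-N^2$ thus satisfies $N^2M'=M'N^2=0$. Its image lies in $N^3U$ and its kernel contains $N^2U$. Therefore
\[ 0=(M')^2=4M^2-N^4=-N^3(N-4C). \]
But $N-4C$ is nonzero at layer $0$ by the last relation, so $N^3(N-4C)\ne0$. This contradiction shows that $D(U)=\{0,3,4\}$.

\emph{The function $\delta$ is constant if $l=3$ and $\chr K=2$.} Let $U$ be any uniserial module of length $4$. By Lemma \ref{regular}, $N$ is nonzero at layers $0$ and $2$. Some generator $G$ of the radical is nonzero at layer $1$, and $G\ne M$ because $NMN=0$. So $GN=NG$, which forces $N$ to be nonzero at layer $1$ as well.

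In $\la$ we have $NM+MN=B^2+N^3$. If $1\in D(U)$, then $N$ is an endomorphism, since $N^2$ and $N^3$ are central. In characteristic $2$ this gives $B^2=N^3$ on $U$. But $B$ acts as a polynomial in $N$, whose square involves only even powers of $N$. Hence $D(U)=\{0,2,3\}$. \qed

\medskip
This completes the proof of Theorem A.

The exceptional pattern disappears if one asks for the criterion on all stable subvarieties. For $l=3$ and any characteristic, the modules $U_{\eps,u}$ of Example 3 have $\delta=3$, since $N^2$ commutes with $M$ and $N$ does not. So the level set $\delta=3$ has no geometric quotient. Together with Theorem C and the examples above, this shows that local constancy of $\delta$ characterizes the stable subvarieties with a geometric quotient, for all $\la$ and all $\bS$ of pattern $w$, if and only if $l\le2\pi$.

\end{document}
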